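\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\theoremstyle{plain}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{ques}{Question}
\newcommand{\Teich}{\mathrm{Teich}}
\newcommand{\MCG}{\mathcal{MCG}}
\newcommand{\calC}{\mathcal C}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\tw}{\mathrm{tw}}

\title[The logarithmic threshold for atypical generic directions]{The logarithmic threshold for atypical generic directions in Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On every surface of complexity at least two, we prove that a $\kappa$-Morse Teichm\"uller ray with non-uniquely ergodic vertical foliation exists if and only if $\kappa$ grows at least logarithmically. The same condition decides whether the tracking rays of random walks are $\kappa$-Morse. We construct $\log$-Morse examples in every stratum, with every possible number of ergodic measures.
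\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an orientable surface of genus $g$ with $n$ punctures and complexity $\xi(S)=3g-3+n\ge2$. A geodesic ray in the Teichm\"uller space $\Teich(S)$ can be well behaved in two different senses. Its vertical foliation may be uniquely ergodic. Or the ray may be \emph{$\kappa$-Morse} for a sublinear function $\kappa$ \cite{QRT}, which roughly means that quasigeodesics with endpoints on it stray only $O(\kappa(t))$ from it at time $t$. Durham--Zalloum \cite{DZ} asked how the two are related.

\begin{ques}\label{q:main}
For which sublinear functions $\kappa$ does every $\kappa$-Morse Teichm\"uller ray have a uniquely ergodic vertical foliation?
\end{ques}

The motivation comes from random walks of the mapping class group $\MCG(S)$. Almost every sample path tracks a Teichm\"uller ray \cite{Tio}. This ray is uniquely ergodic by Kaimanovich--Masur \cite{KM}, and it is $\kappa$-Morse for some inexplicit $\kappa$ by Gekhtman--Qing--Rafi \cite{GQR}. In the word metric, Qing--Rafi--Tiozzo \cite{QRT} obtained a power of $\log$ for $\kappa$; see also \cite[Theorem 5.1]{PQ}.

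Durham--Wu--Zhu \cite{DWZ} showed that sublinear Morseness does not imply unique ergodicity. Their examples come from the genus two slit tori of Chaika--Masur--Wolf \cite{CMW} and their covers. They are shown to be $\log^{2p}$-Morse, where $p=p(S)$ is the exponent in a criterion from \cite{DZ}. Those authors expected that changing $\kappa$ would not separate random rays from such examples. Our main result answers Question \ref{q:main} and confirms this expectation.

Throughout, $\kappa\colon[0,\infty)\to[1,\infty)$ is concave, nondecreasing and sublinear, and \emph{$\log$-Morse} refers to $\kappa(t)=\log(e+t)$. Random walks are driven by a probability measure whose support is finite and generates $\MCG(S)$ as a semigroup.

\begin{thmi}\label{thm:main}
For every $S$ with $\xi(S)\ge2$, every $\kappa$ and every such random walk, the following are equivalent.
\begin{enumerate}
\item $\displaystyle\liminf_{t\to\infty}\kappa(t)/\log t>0$.
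\item Some $\kappa$-Morse Teichm\"uller ray has a non-uniquely ergodic vertical foliation.
\item For each $1\le m\le\xi(S)$, some $\kappa$-Morse Teichm\"uller ray has a minimal filling vertical foliation with exactly $m$ ergodic measures, up to scale.
\item The tracking ray of the random walk is almost surely $\kappa$-Morse.
\end{enumerate}
If they fail, then the tracking ray is almost surely not $\kappa$-Morse.
\end{thmi}

The examples can be placed in any stratum. Let $\calQ$ be a nonempty stratum of quadratic differentials on $S$ with simple poles at the punctures. Set $m(\calQ)=g$ if $\calQ$ consists of squares of abelian differentials. Otherwise set $m(\calQ)=g-1+n_{\rm odd}/2$, where $n_{\rm odd}$ counts the zeros and poles of odd order. Bestvina--Chaika--Hensel \cite[Theorem 1.1]{BCH} proved that $m(\calQ)$ is the largest number of ergodic measures on a filling lamination with this singularity type. For the principal stratum, $m(\calQ)=\xi(S)$.

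\begin{thmi}\label{thm:strata}
For every such $\calQ$ and every $1\le m\le m(\calQ)$, there is a $q\in\calQ$ whose ray is $\log$-Morse and whose vertical foliation has no saddle connections and exactly $m$ ergodic measures, up to scale.
\end{thmi}

The next corollary makes \cite[Corollary 2]{DWZ} quantitative.

\begin{cori}
There are $\xi(S)$ pairwise divergent Teichm\"uller rays with the same minimal topological vertical foliation, any two of which are at distance $O(\log t)$ at time $t$.
\end{cori}

\begin{proof}
Apply Theorem \ref{thm:main} with $\kappa=\log$ and $m=\xi(S)$, and take one ray for each ergodic measure. These rays diverge by Lenzhen--Masur \cite{LM}. The upper bound is Theorem \ref{thm:criterion}(2) below.
\end{proof}

Two results about the curve graph $\calC(S)$ lie behind Theorem \ref{thm:main}. Write $d$ for the Teichm\"uller metric, and $d_S(X,Y)$ for the distance in $\calC(S)$ between shortest curves on $X$ and $Y$. Following \cite{DZ}, a ray $\gamma$ has \emph{$\kappa$-persistent shadow} if for some $C>0$,
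\[
d_S(\gamma(s),\gamma(t))\ge\frac{t-s}{C\kappa(t)}-C\qquad\text{for all }0\le s\le t.
\]

\begin{thmi}\label{thm:criterion}
\begin{enumerate}
\item A Teichm\"uller ray is $\kappa$-Morse if and only if it has $\kappa$-persistent shadow.
\item If $\gamma$ is $\kappa$-Morse and the vertical foliations of $\gamma$ and $\gamma'$ are supported on the same lamination, then $\gamma'$ is $\kappa$-Morse and $d(\gamma(t),\gamma'(t))=O(\kappa(t))$.
\end{enumerate}
\end{thmi}

Durham--Zalloum proved both implications in (1) with $\kappa$ replaced by a power of $\kappa$ in the conclusion, and proved the ``if'' direction without loss for median rays \cite[Theorems A and K]{DZ}. Teichm\"uller geodesics need not be median. Part (2) answers the last question in the introduction of \cite{DZ}.

\begin{thmi}\label{thm:speed}
There is a constant $C(S)$ such that every Teichm\"uller ray $\gamma$ whose vertical foliation is not uniquely ergodic satisfies
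\[
\limsup_{t\to\infty}\ \frac{\log t}{t}\,d_S(\gamma(0),\gamma(t))\le C(S).
\]
The rate $t/\log t$ is attained, up to a constant factor, by the rays constructed for Theorems \ref{thm:main} and \ref{thm:strata}.
\end{thmi}

The upper bound here is a short consequence of the systole criterion of Trevi\~no \cite{Tre} and Smith \cite{Smi}. Logarithmic conditions for unique ergodicity in terms of flat geometry go back to Cheung--Eskin \cite{CE}; see also \cite{CT}.

Our construction belongs to the family of Dehn twist constructions of Gabai \cite{Gab}, Leininger--Lenzhen--Rafi \cite{LLR} and Brock--Leininger--Modami--Rafi \cite{BLMR}. It uses Penner's sign convention \cite{Pen} and the triangular configurations of \cite{BCH}. The point is to carry it out with polynomially growing twists, while keeping an exact count of the measures and control of the time parameter. Only Theorem \ref{thm:strata} depends on the results of \cite{BCH}. We do not distinguish between components of a stratum, and we do not compute limit sets in the Thurston boundary.

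\section{Informal discussion of the construction}

This section is only motivation. On a torus, twisting alternately about two curves produces a continued fraction. A partial quotient $e$ costs about $\log e$ in Teichm\"uller time and gives a definite, bounded amount of progress in the curve graph.

We twist alternately about two filling multicurves instead, and follow $m$ sequences of curves at once. Each step mixes these sequences through the intersection matrix of the two multicurves. When that matrix is triangular, mixing goes in one direction only, and it can be made small by keeping the sequences at different scales. If neighboring scales differ by a factor $k^2$ at step $k$, the total mixing is finite and $m$ measures survive. This needs only polynomially many twists, so step $k$ takes time $O(\log k)$.

Conversely, one expects a step of duration $\ell$ to mix a proportion at least $e^{-C\ell}$. Finite total mixing then forces $\ell$ to be at least a multiple of $\log k$ on average. This is why the threshold is logarithmic.

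\section{The foliation and its twist curves}\label{sec:foliation}

\subsection{Setup and notation}

Curves are simple, closed, essential and nonperipheral. We write $I(\cdot,\cdot)$ for intersection number, and say that two curves \emph{cross} if it is positive. We identify measured foliations with measured laminations. The transverse measures on a minimal filling lamination $\lambda$ form a simplicial cone, whose extreme rays are the ergodic measures. A measured lamination having zero intersection with one of these measures is supported on $\lambda$.

\begin{defin}
A \emph{triangular configuration of size $m$} is a pair of multicurves $A,B$ that together fill $S$, with distinguished components $a_1,\dots,a_m\in A$ and $b_1,\dots,b_m\in B$ such that
\[
I(a_i,b_j)=0\ \text{ for }j>i,\qquad \omega_i:=I(a_i,b_i)>0 .
\]
The other components are called \emph{auxiliary}.
\end{defin}

Put $A$ and $B$ in minimal position. Given $h\colon A\cup B\to(0,\infty)$, place a rectangle of height $h(a)$ and width $h(b)$ at each crossing of $a\in A$ with $b\in B$. These glue to a flat surface $Q(h)$, in which $A$ and $B$ are the cores of horizontal and vertical cylinders. The cylinder about $c$ has thickness $h(c)$ and circumference
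\[
\Omega h(c):=\sum_{c'}I(c,c')h(c').
\]
The corners of the rectangles correspond to the complementary regions of $A\cup B$, a $2r$-gon giving cone angle $r\pi$. The stratum of $Q(h)$ does not depend on $h$.

\begin{lem}\label{lem:config}
There is a triangular configuration of each size $m\le\xi(S)$. For $m\le m(\calQ)$, there is one with $Q(h)\in\calQ$.
\end{lem}

\begin{proof}
Let $A=\{a_1,\dots,a_\xi\}$ be a pants decomposition. For $j=\xi,\dots,1$ in turn, replace $a_j$ in the pants decomposition $\{a_1,\dots,a_j,b_{j+1},\dots,b_\xi\}$ by a different curve $b_j$, so as to get another pants decomposition. Then $b_j$ crosses $a_j$ and misses $a_1,\dots,a_{j-1}$. A curve that misses $A$ is some $a_j$, so $A$ and $B=\{b_j\}$ fill. Distinguish the first $m$ pairs.

For the second statement, \cite[Theorem 3.1]{BCH} provides a filling pair $A=\bigcup_i A_i$, $B=\bigcup_i B_i$, each partitioned into $m(\calQ)$ multicurves, with $I(A_i,B_j)=0$ for $j>i$ and $I(A_i,B_i)>0$. Its complementary regions and orientability are those prescribed by $\calQ$, with a puncture in each bigon. For $i\le m$ choose crossing components $a_i\in A_i$ and $b_i\in B_i$. No two of these are parallel, since their intersection matrix is invertible. Only quadrilaterals lie between parallel components, so redundant auxiliary components can be discarded without changing the stratum.
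\end{proof}

Fix a triangular configuration and let $N=|A|+|B|$. Its \emph{intersection graph}, whose edges join crossing components, is connected and bipartite. So any two vertices are joined by walks of every length at least $N$ and of the appropriate parity.

For even $k\ge0$ put $\Gamma_k=A$ and $c_k^i=a_i$. For odd $k$ put $\Gamma_k=B$ and $c_k^i=b_i$. Let $E=E(S)\ge2$ be the integer chosen in Section \ref{sec:comb}, and let $k_0$ be a large integer. Set $n_k=k+k_0$ and
\[
s_k^i=(n_k!)^{4m+2}\,n_k^{2(-1)^ki},\qquad \sigma_k=\max_i s_k^i,\qquad \rho_k=\min_i s_k^i .
\]
Then
\begin{equation}\label{eq:scales}
\sigma_k\le n_k^{-2}\rho_{k+1},\qquad \sigma_{k+1}\le n_{k+1}^{8m+2}\sigma_k .
\end{equation}
Since $s_k^i$ increases with $i$ for even $k$ and decreases for odd $k$, triangularity gives
\begin{equation}\label{eq:tri}
j\ne i\ \text{ and }\ I(c_{k+1}^i,c_k^j)>0\quad\Longrightarrow\quad s_{k+1}^j\le n_{k+1}^{-2}s_{k+1}^i .
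\end{equation}
For $k\ge1$ define exponents on $\Gamma_k$ by
\[
e_k(c_k^i)=\Big\lceil\frac{s_{k+1}^i}{\omega_is_k^i}\Big\rceil,\qquad e_k(c)=E\ \text{ for auxiliary }c.
\]
All of them are at least $E$ once $k_0$ is large. With $T_c$ the Dehn twist about $c$, let
\[
D_k=\prod_{c\in\Gamma_k}T_c^{(-1)^ke_k(c)},\qquad \phi_k=D_1\cdots D_k,\qquad P_k=\phi_k(\Gamma_k),
\]
where $\phi_0$ is the identity. Since $D_k$ fixes each curve of $\Gamma_k$, we have $(P_k,P_{k+1})=\phi_k(\Gamma_k,\Gamma_{k+1})$. Moreover, $P_{k+1}$ is the image of $P_{k-1}$ under a multitwist about $P_k$ with exponents $\pm e_k$. For a measured lamination $\mu$ write
\[
x_k^\mu(c)=I(\phi_kc,\mu)\quad(c\in\Gamma_k),\qquad \|x_k^\mu\|=\max_{c}x_k^\mu(c).
\]

\subsection{The foliation}

Let $F(h)$ be the foliation of $Q(h)$ by lines of slope $1$, with measure $|dx-dy|$. Increase the thickness of the cylinder about $c$ by $e$ times its circumference. Each leaf crossing this cylinder now winds around it $e$ more times, and nothing changes outside it. So the new foliation is the image of the old one under a representative of $T_c^{\pm e}$, with opposite signs for horizontal and vertical cylinders. Choosing the direction of twisting suitably, we get
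\[
D_kF(h)=F(M_kh),\qquad\text{where }\ M_kh(c)=\begin{cases}h(c)+e_k(c)\,\Omega h(c)&c\in\Gamma_k,\\ h(c)&c\notin\Gamma_k.\end{cases}
\]
The maps $M_k$ are linear and invertible. The closed cones $M_1\cdots M_k(\mathbb R_{\ge0}^{A\cup B})$ are nested, so they share a nonzero vector $h_0$. Thus there are nonzero vectors $h_k\ge0$ with $h_{k-1}=M_kh_k$. Each $h_k$ is strictly positive, because the intersection graph is connected. Put
\[
F=F(h_0)=\phi_kF(h_k).
\]

\begin{lem}\label{lem:exact}
The foliation $F$ has no saddle connections, so it defines a minimal filling lamination $\lambda$. For every transverse measure $\nu$ on $\lambda$, the numbers $x_k=x_k^\nu$ satisfy
\begin{equation}\label{eq:exact}
x_{k-1}(c)=x_{k+1}(c)+\sum_{c'\in\Gamma_k}e_k(c')I(c,c')\,x_k(c')\qquad(k\ge1,\ c\in\Gamma_{k-1}).
\end{equation}
\end{lem}

\begin{proof}
The surface $Q(h_{k-1})$ is obtained from $Q(h_k)$ by thickening the cylinders about $\Gamma_k$. The core curves represent $P_{k-1}\cup P_k$ in the first surface and $P_k\cup P_{k+1}$ in the second, and they are transverse to the foliation. A leaf segment that crosses the cylinder about $c'\in\Gamma_k$ once meets the core $c$ exactly $e_k(c')I(c,c')$ more times after the thickening.

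Suppose a leaf joins two corners of rectangles. Its numbers $x_k(c)$ of crossings with the core curves then satisfy \eqref{eq:exact}, so $\|x_{k-1}\|\ge E\|x_k\|$ for all $k$. But such a leaf crosses at least one horizontal and one vertical cylinder in every $Q(h_k)$, so $\|x_k\|\ge1$. This is impossible.

The measures on $\lambda$ are therefore the transverse invariant measures of $F$. The intersection number of such a measure with a curve transverse to $F$ is the total measure of that curve. Integrating the count above gives \eqref{eq:exact}.
\end{proof}

\begin{lem}\label{lem:decay}
For every measure $\nu$ on $\lambda$ there is $C$ with $x_k^\nu(c_k^i)\le C/s_{k+1}^i$ and $\|x_k^\nu\|\le C/\rho_{k+1}$ for all $k$ and $i$.
\end{lem}

\begin{proof}
We let $C$ change from line to line. Since $\omega_ie_k(c_k^i)\ge s_{k+1}^i/s_k^i$, equation \eqref{eq:exact} shows that $s_{k+1}^i\,x_k(c_k^i)$ is nonincreasing in $k$. This is the first bound.

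Equation \eqref{eq:exact} also gives $x_k(c')\le x_{k-1}(c)$ whenever $c$ crosses $c'$. Following a walk of length $N$ from any curve of $\Gamma_{k+N}$ to $c_k^1$, we get
\[
\|x_{k+N}\|\le x_k(c_k^1)\le C/\rho_{k+1}.
\]
Next, the first bound gives $e_{k+1}(c_{k+1}^i)\,x_{k+1}(c_{k+1}^i)\le C/\rho_{k+1}$, and we have $\|x_{k+2}\|\le\|x_{k+1}\|$. So \eqref{eq:exact} yields $\|x_k\|\le C/\rho_{k+1}+C\|x_{k+1}\|$. Iterate this $N$ times and use the last display.
\end{proof}

\subsection{Counting the ergodic measures}

We use the standard twist inequality \cite[Proposition 3.4]{FM}, extended by continuity to measured laminations:
\begin{equation}\label{eq:twist}
\Big|I(D_k\mu,\mu')-\sum_{c\in\Gamma_k}e_k(c)I(c,\mu)I(c,\mu')\Big|\le I(\mu,\mu').
\end{equation}

\begin{prop}\label{prop:count}
If $k_0$ is large, then for each $i$ the weighted curves $\phi_k(c_k^i)/s_k^i$ converge to a measure $\nu_i$ on $\lambda$. The ergodic measures on $\lambda$ are exactly $\nu_1,\dots,\nu_m$, up to scale, and they are linearly independent.
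\end{prop}

\begin{proof}
\emph{Convergence.} Fix a curve $\delta$ and write
\[
x_k=x_k^\delta,\qquad y_k=\big(x_k(c_k^i)/s_k^i\big)_{i=1}^m,\qquad z_k=\|x_k\|/\sigma_k .
\]
Let $|\cdot|$ be the sup norm. In this step and the next, constants depend only on $A$, $B$ and $E$. By \eqref{eq:twist}, for $c\in\Gamma_{k+1}$,
\begin{equation}\label{eq:forward}
\Big|x_{k+1}(c)-\sum_{c'\in\Gamma_k}e_k(c')I(c,c')x_k(c')\Big|\le x_{k-1}(c).
\end{equation}
The nonnegative integers $\|x_k\|$ cannot decrease forever, so $\|x_{l-1}\|\le\|x_l\|$ for some $l\ge1$. Then \eqref{eq:forward} gives $\|x_{l+1}\|\ge(E-1)\|x_l\|$, and inductively $\|x_{k-1}\|\le\|x_k\|$ for all $k\ge l$. For such $k$, the right side of \eqref{eq:forward}, the auxiliary terms and the rounding in $e_k$ all contribute $O(\|x_k\|)$. Hence
\[
x_{k+1}(c)=\sum_{j=1}^m\frac{I(c,c_k^j)}{\omega_j}\,s_{k+1}^j\,y_k^j+O(\sigma_kz_k).
\]
By \eqref{eq:scales} and \eqref{eq:tri}, there is a constant $C$ with
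\[
|y_{k+1}-y_k|\le Cn_k^{-2}(|y_k|+z_k),\qquad z_{k+1}\le C(|y_k|+n_k^{-2}z_k).
\]
So $u_k=\max\{|y_k|,z_k/(2C)\}$ satisfies $u_{k+1}\le(1+O(n_k^{-2}))u_k$. It follows that $z_k$ is bounded and that $y_k$ converges to a limit $y_\infty$, with
\begin{equation}\label{eq:limit}
|y_\infty-y_l|=O(u_l/n_l).
\end{equation}
As $\delta$ was arbitrary, $\phi_k(c_k^i)/s_k^i$ converges to a measured lamination $\nu_i$, possibly zero, with $I(\nu_i,\delta)=y_\infty^i$. Lemma \ref{lem:decay} gives $I(\nu_i,F)=0$, so $\nu_i$ is supported on $\lambda$.

\emph{Independence.} Take $\delta=a_j$. Then $x_0=0$, so we may take $l=1$. The coordinate $y_1^i=I(a_j,b_i)/s_1^i$ vanishes for $i>j$, equals $\omega_j/s_1^j$ for $i=j$, and is $O(n_1^{-2}/s_1^j)$ for $i<j$. Also $u_1=O(1/s_1^j)$. By \eqref{eq:limit}, the matrix
\[
\big(s_1^j\,I(\nu_i,a_j)/\omega_j\big)_{i,j}
\]
is within $O(1/k_0)$ of the identity. So the $\nu_i$ are linearly independent when $k_0$ is large.

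\emph{Spanning.} Let $\nu$ be a measure on $\lambda$ and $\delta$ a curve. Apply \eqref{eq:twist} with $\mu=\phi_k^{-1}\nu$ and $\mu'=\phi_{k-1}^{-1}\delta$:
\[
\Big|I(\nu,\delta)-\sum_{c\in\Gamma_k}e_k(c)\,x_k^\nu(c)\,x_k^\delta(c)\Big|\le I(\mu,\mu').
\]
Since $A\cup B$ fills, compactness of the space of projective laminations gives $I(\mu,\mu')=O\big(I(\mu,A\cup B)\,I(\mu',A\cup B)\big)$. By Lemma \ref{lem:decay} and the boundedness of $z_k$, this is
\[
O\big((\|x_k^\nu\|+\|x_{k+1}^\nu\|)(\|x_{k-1}^\delta\|+\|x_k^\delta\|)\big)=O(\sigma_k/\rho_{k+1}),
\]
which tends to $0$. The auxiliary terms of the sum obey the same bound. The remaining terms add up to $\sum_ir_k^iy_k^i$, where $r_k^i=e_k(c_k^i)\,s_k^i\,x_k^\nu(c_k^i)$. These coefficients do not depend on $\delta$, and they are bounded by Lemma \ref{lem:decay}. Pass to a subsequence along which $r_k^i\to r^i\ge0$. Then $I(\nu,\delta)=\sum_ir^iI(\nu_i,\delta)$ for every $\delta$, so $\nu=\sum_ir^i\nu_i$.
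\end{proof}

\section{Combinatorics of the twist curves}\label{sec:comb}

We now show that the $P_k$ make linear progress in $\calC(S)$, and that any ray towards $\lambda$ passes them at logarithmic intervals.

For a curve $\alpha$ and multicurves $\delta,\delta'$ crossing it, let $\tw_\alpha(\delta,\delta')$ be the diameter of the union of their projections to the annular curve graph of $\alpha$. A single multicurve has projection of diameter at most $1$. There is an integer $M=M(S)\ge10$ with the following properties \cite{MM2,Beh}.
\begin{itemize}
\item If a multitwist $T$ has exponent $\pm e$ about $\alpha$ and $\delta$ crosses $\alpha$, then $\tw_\alpha(\delta,T\delta)\ge e-M$.
\item (Behrstock inequality.) If $\alpha,\beta,\delta$ pairwise cross and $\tw_\beta(\alpha,\delta)>M$, then $\tw_\alpha(\beta,\delta)\le M$.
\item (Bounded geodesic image.) If every vertex of a geodesic in $\calC(S)$ from $\delta$ to $\delta'$ crosses $\alpha$, then $\tw_\alpha(\delta,\delta')\le M$.
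\end{itemize}
We set $E=10M$. The induction below is a familiar one; compare \cite{CLM,BLMR}.

\begin{prop}\label{prop:spread}
For $j<k$, and curves $\delta\in P_j$ and $\delta'\in P_k$, we have
\[
d_S(\delta,\delta')\ge\frac{k-j}{2N+1}-2 .
\]
\end{prop}

\begin{proof}
We first claim that if $l<k$ and $\alpha\in P_l$, then $P_k$ crosses $\alpha$ and $\tw_\alpha(P_{l+1},P_k)\le M+2$. This is clear when $k=l+1$. Otherwise choose $\beta\in P_{l+1}$ crossing $\alpha$. By induction on $k-l$, some $\zeta\in P_k$ crosses $\beta$, and $\tw_\beta(P_{l+2},P_k)\le M+2$. Since $\tw_\beta(P_l,P_{l+2})\ge E-M$, we get $\tw_\beta(\alpha,\zeta)\ge E-2M-3>M$. So $\zeta$ crosses $\alpha$, and the Behrstock inequality gives $\tw_\alpha(\beta,\zeta)\le M$. The claim follows.

Symmetrically, $\tw_\alpha(P_{l-1},P_j)\le M+2$ for $j<l$. Combining the two estimates with $\tw_\alpha(P_{l-1},P_{l+1})\ge E-M$, we obtain:
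\begin{enumerate}
\item[$(*)$] if $j<l<k$, and $\zeta\in P_j$ and $\zeta'\in P_k$ both cross $\alpha\in P_l$, then $\tw_\alpha(\zeta,\zeta')\ge E-3M-6>M$; in particular $\zeta$ crosses $\zeta'$.
\end{enumerate}
By induction, $(*)$ shows that $\phi_jc$ crosses $\phi_kc'$ whenever a walk of length $k-j\ge1$ joins $c\in\Gamma_j$ to $c'\in\Gamma_k$ in the intersection graph. So if $k-j\ge N$, every curve of $P_j$ crosses every curve of $P_k$.

Now fix a geodesic from $\delta$ to $\delta'$, and choose $\alpha_l\in P_l$ for $j+N\le l\le k-N$. By $(*)$ and bounded geodesic image, each $\alpha_l$ is missed by some vertex of the geodesic. Suppose one vertex $v$ misses $\alpha_l$ and $\alpha_{l'}$, where $l'-l>2N$. The multicurves $P_{l+N}$ and $P_{l+N+1}$ fill, so $v$ crosses one of their components $\beta$. Both $\alpha_l$ and $\alpha_{l'}$ cross $\beta$, so $\tw_\beta(\alpha_l,\alpha_{l'})\le2$, contradicting $(*)$. Hence each vertex accounts for at most $2N+1$ values of $l$, and the bound follows.
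\end{proof}

For $X\in\Teich(S)$, let $\pi(X)$ be a curve of least extremal length. The \emph{shadow} of a path is its image under $\pi$. From now on $K\ge1$ denotes a constant depending only on $S$, large enough for all the facts we quote.

By Masur--Minsky \cite{MM1}, $\calC(S)$ is hyperbolic, $d_S\le Kd+K$, and shadows of Teichm\"uller geodesics are uniform unparametrized quasigeodesics. In particular,
\begin{equation}\label{eq:reverse}
d_S(\gamma(s),\gamma(t))+d_S(\gamma(t),\gamma(u))\le d_S(\gamma(s),\gamma(u))+K\qquad(s\le t\le u).
\end{equation}
Consequently $\gamma$ has $\kappa$-persistent shadow if and only if for every $L$ there is $C_L$ such that
\begin{equation}\label{eq:stall}
s\le t\ \text{ and }\ d_S(\gamma(s),\gamma(t))\le L\quad\Longrightarrow\quad t-s\le C_L\,\kappa(t).
\end{equation}
Indeed, given \eqref{eq:stall} with $L=2K$, cut $[s,t]$ into pieces of length $2C_L\kappa(t)$ and apply \eqref{eq:reverse}; the other implication is immediate. The conclusion of \eqref{eq:stall} forces $t\le2s+O(1)$. So by concavity we may replace $\kappa(t)$ by $\kappa(s)$ there, after enlarging $C_L$.

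Let $\gamma$ be defined by a unit-area quadratic differential with vertical foliation $\nu$ and horizontal foliation $\eta$. The flat length $\ell_t(\alpha)$ of a curve at time $t$ satisfies
\begin{equation}\label{eq:flat}
\max\{e^tI(\alpha,\nu),\,e^{-t}I(\alpha,\eta)\}\le\ell_t(\alpha)\le e^tI(\alpha,\nu)+e^{-t}I(\alpha,\eta).
\end{equation}
The curve $\pi(\gamma(t))$ has flat length at most $K$. Conversely,
\begin{equation}\label{eq:short}
\ell_t(\alpha)\le R\quad\Longrightarrow\quad d_S(\alpha,\gamma(t))\le R',\qquad\text{where }R'=R'(R,S).
\end{equation}
This holds because a unit-area flat surface contains an essential annulus of definite width \cite[\S5]{MM1}. Its core has bounded extremal length and crosses $\alpha$ boundedly often.

\begin{prop}\label{prop:shadow}
Every Teichm\"uller ray $\gamma$ whose vertical foliation is supported on $\lambda$ has $\log$-persistent shadow.
\end{prop}

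\begin{proof}
Put $t_k=\log\sigma_k$ and $\alpha_k=\phi_k(c_k^1)$. Lemma \ref{lem:decay} gives $I(\alpha_k,\nu)=O(1/\sigma_k)$. Since $\alpha_k/s_k^1$ converges, $I(\alpha_k,\eta)=O(\sigma_k)$. By \eqref{eq:flat} and \eqref{eq:short}, $d_S(\alpha_k,\gamma(t_k))$ is bounded.

Suppose $d_S(\gamma(s),\gamma(t))\le L$. By \eqref{eq:reverse} and Proposition \ref{prop:spread}, the number of $k$ with $t_k\in[s,t]$ is bounded in terms of $L$ and $\gamma$. By \eqref{eq:scales},
\[
1\le t_{k+1}-t_k\le(8m+2)\log n_{k+1}=O(\log(e+t_k)).
\]
Hence $t-s=O(\log(e+t))$, which is \eqref{eq:stall}.
\end{proof}

\section{Confirming logarithmic Morseness}\label{sec:morse}

In this section we prove Theorem \ref{thm:criterion}. Let $\gamma$ be a Teichm\"uller ray, and write $o=\gamma(0)$ and $\|x\|=d(o,x)$.

\begin{defin}[{\cite[Definition 3.2]{QRT}}]
The ray $\gamma$ is \emph{$\kappa$-Morse} if there is a proper function $m_\gamma(q,Q)$ with the following property. For every sublinear $\kappa'$ and every $r>0$ there is $R\ge r$ such that, if $\beta$ is a $(q,Q)$-quasigeodesic ray from $o$ with $m_\gamma(q,Q)\le r/(2\kappa(r))$, and its first point of norm $R$ is within $\kappa'(R)$ of $\gamma$, then
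\begin{equation}\label{eq:morse}
d(x,\gamma)\le m_\gamma(q,Q)\,\kappa(\|x\|)
\end{equation}
for all points $x$ of $\beta$ up to its first point of norm $r$.
\end{defin}

In particular, \eqref{eq:morse} holds at every point of a $(q,Q)$-quasigeodesic ray from $o$ that eventually coincides with $\gamma$. In the other direction, weakly contracting rays are Morse \cite[Appendix]{QRT}. Precisely, $\gamma$ is $\kappa$-Morse if there are a map $x\mapsto\bar x$ from $\Teich(S)$ to $\gamma$ and constants $c,C>0$ such that
\begin{enumerate}
\item[(W1)] $d(z,\bar x)\le Cd(x,z)+C\kappa(\|x\|)$ for all $x$ and all $z\in\gamma$;
\item[(W2)] $d(x,y)\le c\,d(x,\gamma)$ implies $d(\bar x,\bar y)\le C\kappa(\|x\|)$.
\end{enumerate}

\subsection{Persistent shadows give Morse rays}

For a subsurface $Y$, let $d_Y$ be the subsurface projection distance, measured in a horoball when $Y$ is an annulus. The distance formula \cite{Raf,Dur}, \cite[Proposition A.1]{DDM} says that for every large threshold $\theta$, the distance $d(x,y)$ agrees, up to multiplicative and additive constants, with the sum of those $d_Y(x,y)$ that are at least $\theta$. Bounded geodesic image \cite{MM2} says that $d_Y(x,y)\le K$ if $Y\ne S$ and some geodesic $[\pi x,\pi y]$ stays more than $K$ away from $\partial Y$.

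Suppose $\gamma$ has $\kappa$-persistent shadow. Choose $p(x)\ge0$ minimizing $d_S(x,\gamma(\cdot))$, with $p(\gamma(u))=u$, and put $\bar x=\gamma(p(x))$.

\begin{lem}\label{lem:key}
There are $L$ and $C_1\ge1$ such that
\[
d_S(\bar x,\bar y)\ge L\quad\Longrightarrow\quad d(x,\bar x)\le C_1\,d(x,y)+C_1\,\kappa(p(x)).
\]
\end{lem}

\begin{proof}
Choose $w$ on $\gamma$ between $\bar x$ and $\bar y$ with $L\le d_S(\bar x,w)\le L+2K$. By \eqref{eq:stall}, $d(\bar x,w)=O(\kappa(p(x)))$.

Consider closest point projection in $\calC(S)$ to the shadow of $\gamma$, which is quasiconvex. This projection is coarsely Lipschitz. It sends $[\pi x,\pi\bar x]$ uniformly close to $\pi\bar x$. It sends $[\pi w,\pi y]$ uniformly close to the shadow of the segment from $w$ to $\bar y$, which is at least $L-K$ from $\pi\bar x$ by \eqref{eq:reverse}. So for $L=L(S)$ large, these two geodesics are more than $2K+1$ apart.

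Hence every proper subsurface $Y$ satisfies $d_Y(x,\bar x)\le K$ or $d_Y(w,y)\le K$. Also $[\pi x,\pi y]$ passes uniformly close to $\pi\bar x$. For a uniform constant $K'$ and every $Y$, including $Y=S$, we therefore have
\[
d_Y(x,\bar x)\le d_Y(x,y)+d_Y(\bar x,w)+K'.
\]
If the left side is at least $3\theta$, where $\theta\ge K'$, then one of the two distances on the right is at least a third of it. The distance formula, with thresholds $3\theta$ and $\theta$, now gives $d(x,\bar x)=O(d(x,y)+d(\bar x,w)+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}(1), ``if'']
Let $z\in\gamma$. Apply \eqref{eq:stall} if $d_S(\bar x,z)<L$, and Lemma \ref{lem:key} with $y=z$ otherwise. In both cases
\[
d(z,\bar x)=O\big(d(x,z)+\kappa(p(x))\big).
\]
Taking $z=o$ and using sublinearity gives $p(x)=O(\|x\|+1)$. Hence $\kappa(p(x))=O(\kappa(\|x\|))$, and (W1) follows.

For (W2), suppose $d(x,y)\le d(x,\gamma)/(2C_1)$. If $d_S(\bar x,\bar y)<L$, use \eqref{eq:stall}. Otherwise Lemma \ref{lem:key} gives $d(x,\bar x)\le2C_1\kappa(p(x))$, and so $d(y,\bar x)=O(\kappa(\|x\|))$. Now apply (W1) to $y$ with $z=\bar x$, noting that $\|y\|\le2\|x\|$.
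\end{proof}

\subsection{Morse rays have persistent shadows}

We need three facts about extremal length.
\begin{enumerate}
\item[(E1)] $\Ext_X(\mu)\le e^{2d(X,Z)}\Ext_Z(\mu)$. Moving distance $s$ along a ray with vertical foliation $\mu$ multiplies $\Ext(\mu)$ by $e^{-2s}$ \cite{Ker}.
\item[(E2)] $I(\alpha,\beta)^2\le\Ext_X(\alpha)\Ext_X(\beta)$. If $\alpha=\pi(X)$, some curve $\beta$ crossing $\alpha$ has $\Ext_X(\alpha)\Ext_X(\beta)\le K$. This follows from \cite[Theorem 4.2]{Min}, applied to the transversal of $\alpha$ in a short marking.
\item[(E3)] If $Z$ lies on the geodesic from $X$ to $X'$, then $\Ext_Z(\mu)\le K\max\{\Ext_X(\mu),\Ext_{X'}(\mu)\}$ \cite{LR}.
\end{enumerate}
The idea of avoiding a ball by pinching a chain of curves comes from Duchin--Rafi \cite{DR}.

\begin{lem}\label{lem:detour}
There is $K_1=K_1(S)\ge1$ with the following property. If $d(X,Y_-)=d(X,Y_+)=D$, then $Y_-$ and $Y_+$ are joined by a path of length at most $K_1(d_S(Y_-,Y_+)+1)D$ that stays at distance at least $D/2-K_1$ from $X$.
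\end{lem}

\begin{proof}
Take the two crossing curves provided by (E2) on $Y_\pm$. They are uniformly close to $\pi(Y_\pm)$ in $\calC(S)$. The product of their extremal lengths is at most $K$ on $Y_\pm$ and at least $1$ on $X$. So one of them, $\alpha_\pm$, satisfies $\Ext_{Y_\pm}(\alpha_\pm)\le K\Ext_X(\alpha_\pm)$.

Follow the ray from $Y_\pm$ with vertical foliation $\alpha_\pm$ for time $D$, ending at $Z_\pm$. By (E1), its distance from $X$ at time $s$ is at least $\max\{D-s,\ s-\frac12\log K\}\ge D/2-K$.

Let $\alpha_-=\alpha_0,\dots,\alpha_r=\alpha_+$ be a geodesic in $\calC(S)$. For $1\le j\le r$, the weighted multicurve
\[
\mu_j=\Ext_X(\alpha_{j-1})^{-1/2}\alpha_{j-1}+\Ext_X(\alpha_j)^{-1/2}\alpha_j
\]
has $\Ext_X(\mu_j)\le4$. Let $Z_j$ lie at distance $D$ along the ray from $X$ with vertical foliation $\mu_j$. Put $Z_0=Z_-$ and $Z_{r+1}=Z_+$. Extremal length does not increase when a component of a weighted multicurve is deleted. So for $0\le j\le r$, both $Z=Z_j$ and $Z=Z_{j+1}$ satisfy
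\[
\Ext_Z(\alpha_j)\le4Ke^{-2D}\Ext_X(\alpha_j).
\]
By (E3) and (E1), the geodesic from $Z_j$ to $Z_{j+1}$ stays at distance at least $D-\log(2K)$ from $X$. Its length is at most $4D$. Concatenate all these segments.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}(1), ``only if'']
Let $\gamma$ be $\kappa$-Morse and suppose that $d_S(\gamma(t-D),\gamma(t+D))\le L$, where $4K_1\le D\le t$. To prove \eqref{eq:stall} we bound $D$ by a multiple of $\kappa(t)$. Put $K_2=K_1(L+1)$ and $\Lambda=4K_2+5$. Let $U$ be the open ball of radius $D/4$ about $\gamma(t)$.

Define the weighted length of a path by counting length inside $U$ with weight $\Lambda$. Consider rectifiable rays $\beta$ from $o$ that eventually coincide with $\gamma$. The \emph{cost} of $\beta$ is its weighted length up to $\gamma(u)$, minus $u$, for any large $u$. Costs are nonnegative, and Lemma \ref{lem:detour} gives a ray of cost at most $K_2D$.

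Choose $\beta$ whose cost is within $1$ of the infimum. Replacing a subpath by a geodesic shows that the subpath has length at most $\Lambda$ times the distance between its endpoints, plus $1$. So $\beta$, parametrized by arclength, is a $(\Lambda,1)$-quasigeodesic. If $\beta$ came within $D/8$ of $\gamma(t)$, it would have length at least $D/4$ inside $U$. Its cost would then be at least $(\Lambda-1)D/4>K_2D+1$, which is impossible.

Take $x\in\beta$ with $\|x\|=t$. For every $u$ we have $|u-t|\le d(x,\gamma(u))$, and so $D/8\le d(x,\gamma(t))\le2d(x,\gamma(u))$. By \eqref{eq:morse}, $D\le16\,m_\gamma(\Lambda,1)\,\kappa(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}(2)]
Let $\nu,\nu'$ be the vertical foliations and $\eta,\eta'$ the horizontal ones. By \cite{GM}, there is a unit-area differential with vertical foliation $\nu+\nu'$ and horizontal foliation a multiple of $\eta$. Let $\alpha_t$ be the shadow of its ray at time $t\ge0$. By \eqref{eq:flat},
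\[
I(\alpha_t,\nu)+I(\alpha_t,\nu')=O(e^{-t}),\qquad I(\alpha_t,\eta)=O(e^t).
\]
Since $\nu$ and $\eta$ jointly fill, compactness gives $I(\cdot,\eta')=O(I(\cdot,\nu)+I(\cdot,\eta))$. So $I(\alpha_t,\eta')=O(e^t)$ as well. Thus $\alpha_t$ has bounded flat length at time $t$ on both $\gamma$ and $\gamma'$, and \eqref{eq:short} shows that $d_S(\gamma(t),\gamma'(t))$ is bounded. By part (1), $\gamma'$ is $\kappa$-Morse.

Now let $x=\gamma'(t)$ and $y=\gamma'(t+C\kappa(t))$. For a large constant $C$, persistence gives $d_S(\bar x,\bar y)\ge L$ for all $t$. Also $d_S(\bar x,\gamma(t))$ is bounded, so $|p(x)-t|=O(\kappa(t))$. Lemma \ref{lem:key} gives $d(x,\bar x)=O(\kappa(t))$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strata}]
Run the construction on the configuration given by Lemma \ref{lem:config}. Rotate and rescale $Q(h_0)$ so that $F$ is vertical and the area is one. The result lies in $\calQ$. Apply Lemma \ref{lem:exact}, Propositions \ref{prop:count} and \ref{prop:shadow}, and Theorem \ref{thm:criterion}(1).
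\end{proof}

\section{Optimality of the logarithm}

\subsection{Unique ergodicity}

Let $\mathrm{sys}(t)$ be the infimum of $\ell_t(\alpha)$ over all curves $\alpha$. Trevi\~no \cite{Tre} for abelian differentials, and Smith \cite[Theorem 2]{Smi} for quadratic differentials with at most simple poles, proved that
\begin{equation}\label{eq:smith}
\int_0^\infty\mathrm{sys}(t)^2\,dt=\infty\quad\Longrightarrow\quad\text{the vertical foliation is uniquely ergodic.}
\end{equation}
Smith's systole uses the curves that are essential in the complement of the poles. It is at least $\mathrm{sys}(t)$, so his theorem implies \eqref{eq:smith}.

\begin{proof}[Proof of Theorem \ref{thm:speed}]
If some curve misses the vertical foliation, then the shadow is bounded by \eqref{eq:flat} and \eqref{eq:short}. Otherwise the foliation is minimal and not uniquely ergodic, so $\Delta=\int_0^\infty\mathrm{sys}(t)^2\,dt$ is finite.

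Cut $[0,T]$ into $\lceil4T/\log T\rceil$ equal intervals. Suppose one of them contains a time with $\mathrm{sys}(t)<T^{-1/4}$. Then a single curve has flat length at most $1$ throughout that interval, so its shadow has diameter at most $K_3=K_3(S)$ by \eqref{eq:short}. The remaining intervals have total length at most $\Delta\sqrt T$. Since $d_S\le Kd+K$,
\[
d_S(\gamma(0),\gamma(T))\le(K_3+K)\lceil4T/\log T\rceil+K\Delta\sqrt T .
\]
This proves the bound. The last assertion of the theorem is Proposition \ref{prop:shadow}.
\end{proof}

\subsection{Random walks}

Let $w_n=f_1\cdots f_n$ be the random walk and fix $o\in\Teich(S)$. Maher--Tiozzo \cite[Theorems 1.1--1.3]{MT} proved the following.
\begin{itemize}
\item Almost surely $\pi(w_no)$ converges to a point of $\partial\calC(S)$, and stays within $O(\log n)$ of a quasigeodesic ray towards that point.
\item For some $c>0$, the probability that $d_S(o,w_no)\le cn$ decays exponentially in $n$.
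\end{itemize}
The limit point is a minimal filling lamination, and the shadow of a ray with this vertical lamination converges to it \cite{Kla}. The \emph{tracking ray} $\gamma$ is the ray from $o$ with this vertical lamination; it is almost surely unique \cite{KM}. By the second item and Borel--Cantelli, almost surely
\begin{equation}\label{eq:walk}
d_S(w_io,w_jo)\ge c|i-j|-O(\log n)\qquad\text{for all }i,j\le n .
\end{equation}
Here and below, implied constants may depend on the sample path.

Extend $\gamma$ to a line, with vertical and horizontal foliations $\nu$ and $\eta$. The \emph{balance time} of a finite collection of curves $\mathcal A$ meeting both is
\[
\tau(\mathcal A)=\tfrac12\log\big(I(\mathcal A,\eta)/I(\mathcal A,\nu)\big).
\]
By \cite[Theorem 2.6]{MM1}, balance times define a coarsely Lipschitz retraction onto the shadow. In particular, for a single curve $\alpha$ and every $s$,
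\begin{equation}\label{eq:balance}
d_S(\alpha,\gamma(\tau(\alpha)))\le K\,d_S(\alpha,\gamma(s))+K .
\end{equation}

The lower bound in the next proposition uses long runs of a partial pseudo-Anosov, following Sisto--Taylor \cite{ST}.

\begin{prop}\label{prop:walk}
Almost surely the tracking ray $\gamma$ is $\log$-Morse, and every $\kappa$ for which $\gamma$ is $\kappa$-Morse satisfies $\liminf\kappa(t)/\log t>0$.
\end{prop}

\begin{proof}
Fix a finite filling collection of curves $\mathcal A$ and put $\tau_n=\tau(w_n\mathcal A)$. For $f$ in the support of the walk, $I(f\mathcal A,\cdot)$ and $I(\mathcal A,\cdot)$ have bounded ratio on measured laminations. So $|\tau_{n+1}-\tau_n|$ is bounded.

The curves missing $\eta$ form a bounded subset of $\calC(S)$. So for large $n$, every curve of $w_n\mathcal A$ has a balance time, and $\tau_n$ lies between the least and the greatest of these. By logarithmic tracking, \eqref{eq:balance} and \eqref{eq:reverse},
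\begin{equation}\label{eq:track}
d_S(w_no,\gamma(\tau_n))=O(\log n).
\end{equation}
For large $n$ we have $\tau_n>0$. Otherwise $\gamma(0)$ would lie between two points of $\gamma$ that are $O(\log n)$-close to $w_no$ in $\calC(S)$, contradicting \eqref{eq:reverse} and \eqref{eq:walk}. Then \eqref{eq:walk}, \eqref{eq:track} and $d_S\le Kd+K$ show that $\tau_n$ is comparable to $n$.

Suppose $s\le t$ and $d_S(\gamma(s),\gamma(t))\le L$. Choose $i,j=O(t+1)$ with $\tau_i-s$ and $\tau_j-t$ bounded. By \eqref{eq:track} and \eqref{eq:walk}, $|i-j|=O(\log(e+t))$. Hence $t-s=O(\log(e+t))$, and $\gamma$ is $\log$-Morse by Theorem \ref{thm:criterion}(1).

For the second assertion, use $\xi(S)\ge2$ to choose a proper nonannular subsurface $Y$ and a mapping class $\psi$ that is pseudo-Anosov on $Y$. Then $d_Y(o,\psi^ko)$ grows linearly in $k$ \cite{MM1}. Write $\psi$ as a word of length $r$ in the support of the walk.

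The walk and its reflection both converge to $\partial\calC(S)$. By bounded geodesic image, their projections to $Y$ are almost surely bounded. So there is a constant $R$ such that, for every $l$, each of the events
\[
d_Y(o,w_lo)\le R,\qquad d_Y(o,w_l^{-1}o)\le R
\]
has probability at least $1/2$.

Given large $n$, let $l=\lfloor\log^2n\rfloor$ and $k=\lfloor\epsilon\log n\rfloor$. Here $\epsilon>0$ is fixed so small that $rk$ consecutive increments spell $\psi^k$ with probability at least $n^{-1/2}$. For $j\in[n,2n]$ put $j'=j+rk$. Let $G_j$ be the event that $f_{j+1},\dots,f_{j'}$ spell $\psi^k$ and
\[
d_Y(o,w_j^{-1}w_{j-l}\,o)\le R,\qquad d_Y(o,w_{j'}^{-1}w_{j'+l}\,o)\le R .
\]
These three conditions involve disjoint sets of increments, so $G_j$ has probability at least $n^{-1/2}/4$. At least $n/(4\log^2n)$ of the events $G_j$ involve pairwise disjoint sets of increments. By Borel--Cantelli, almost surely some $G_j$ occurs for every large $n$.

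For this $j$, put $Y'=w_jY=w_{j'}Y$. Then $d_{Y'}(w_{j-l}o,w_{j'+l}o)\ge c'\log n$ for a constant $c'>0$. In $\calC(S)$, the boundary $\partial Y'$ is within bounded distance of both $w_jo$ and $w_{j'}o$. By \eqref{eq:walk}, its distance from $w_{j-l}o$ and from $w_{j'+l}o$ is at least $cl-O(\log n)$. So \eqref{eq:track} and bounded geodesic image give
\[
d_{Y'}(\gamma(\tau_{j-l}),\gamma(\tau_{j'+l}))\ge c'\log n-2K .
\]
If $\gamma$ is $\kappa$-Morse, then $d_{Y'}(\gamma(0),\gamma(t))=O(\kappa(t))$ uniformly over proper subsurfaces $Y'$ \cite[Theorem K(1)]{DZ}. Both times above are $O(n)$, so concavity gives $\log n=O(\kappa(n))$ for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Under (1), a $\log$-persistent shadow is $\kappa$-persistent. So (1) implies (3) by Lemma \ref{lem:config}, Propositions \ref{prop:count} and \ref{prop:shadow}, and Theorem \ref{thm:criterion}(1). Since $\xi(S)\ge2$, (3) implies (2).

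If $\gamma$ is as in (2), then Theorems \ref{thm:criterion}(1) and \ref{thm:speed} give a constant $C$ such that, for all large $t$,
\[
\frac{t}{C\kappa(t)}-C\le d_S(\gamma(0),\gamma(t))\le\frac{Ct}{\log t}.
\]
This implies (1). The equivalence of (1) and (4), and the final assertion, follow from Proposition \ref{prop:walk} and Theorem \ref{thm:criterion}(1).
\end{proof}

\begin{thebibliography}{BLMR}

\bibitem[Beh]{Beh} J. Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006).

\bibitem[BCH]{BCH} M. Bestvina, J. Chaika and S. Hensel, \emph{Ergodic measures in strata}, arXiv:2508.16215.

\bibitem[BLMR]{BLMR} J. Brock, C. Leininger, B. Modami and K. Rafi, \emph{Limit sets of Teichm\"uller geodesics with minimal nonuniquely ergodic vertical foliation, II}, J. Reine Angew. Math. 758 (2020).

\bibitem[CMW]{CMW} J. Chaika, H. Masur and M. Wolf, \emph{Limits in PMF of Teichm\"uller geodesics}, J. Reine Angew. Math. 747 (2019).

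\bibitem[CT]{CT} J. Chaika and R. Trevi\~no, \emph{Logarithmic laws and unique ergodicity}, J. Mod. Dyn. 11 (2017).

\bibitem[CE]{CE} Y. Cheung and A. Eskin, \emph{Unique ergodicity of translation flows}, Fields Inst. Commun. 51 (2007).

\bibitem[CLM]{CLM} M. Clay, C. Leininger and J. Mangahas, \emph{The geometry of right-angled Artin subgroups of mapping class groups}, Groups Geom. Dyn. 6 (2012).

\bibitem[DDM]{DDM} S. Dowdall, M. Duchin and H. Masur, \emph{Statistical hyperbolicity in Teichm\"uller space}, Geom. Funct. Anal. 24 (2014).

\bibitem[DR]{DR} M. Duchin and K. Rafi, \emph{Divergence of geodesics in Teichm\"uller space and the mapping class group}, Geom. Funct. Anal. 19 (2009).

\bibitem[Dur]{Dur} M. G. Durham, \emph{The augmented marking complex of a surface}, J. Lond. Math. Soc. 94 (2016).

\bibitem[DWZ]{DWZ} M. G. Durham, C. Wu and K. Zhu, \emph{Atypical generic directions in Teichm\"uller space}, arXiv:2504.17986.

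\bibitem[DZ]{DZ} M. G. Durham and A. Zalloum, \emph{The geometry of genericity in mapping class groups and Teichm\"uller spaces via CAT(0) cube complexes}, arXiv:2207.06516.

\bibitem[FM]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem[Gab]{Gab} D. Gabai, \emph{Almost filling laminations and the connectivity of ending lamination space}, Geom. Topol. 13 (2009).

\bibitem[GM]{GM} F. Gardiner and H. Masur, \emph{Extremal length geometry of Teichm\"uller space}, Complex Variables Theory Appl. 16 (1991).

\bibitem[GQR]{GQR} I. Gekhtman, Y. Qing and K. Rafi, \emph{Genericity of sublinearly Morse directions in CAT(0) spaces and the Teichm\"uller space}, arXiv:2208.04778.

\bibitem[KM]{KM} V. Kaimanovich and H. Masur, \emph{The Poisson boundary of the mapping class group}, Invent. Math. 125 (1996).

\bibitem[Ker]{Ker} S. Kerckhoff, \emph{The asymptotic geometry of Teichm\"uller space}, Topology 19 (1980).

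\bibitem[Kla]{Kla} E. Klarreich, \emph{The boundary at infinity of the curve complex and the relative Teichm\"uller space}, Groups Geom. Dyn. 16 (2022).

\bibitem[LLR]{LLR} C. Leininger, A. Lenzhen and K. Rafi, \emph{Limit sets of Teichm\"uller geodesics with minimal non-uniquely ergodic vertical foliation}, J. Reine Angew. Math. 737 (2018).

\bibitem[LM]{LM} A. Lenzhen and H. Masur, \emph{Criteria for the divergence of pairs of Teichm\"uller geodesics}, Geom. Dedicata 144 (2010).

\bibitem[LR]{LR} A. Lenzhen and K. Rafi, \emph{Length of a curve is quasi-convex along a Teichm\"uller geodesic}, J. Differential Geom. 88 (2011).

\bibitem[MT]{MT} J. Maher and G. Tiozzo, \emph{Random walks on weakly hyperbolic groups}, J. Reine Angew. Math. 742 (2018).

\bibitem[MM1]{MM1} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves I: hyperbolicity}, Invent. Math. 138 (1999).

\bibitem[MM2]{MM2} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves II: hierarchical structure}, Geom. Funct. Anal. 10 (2000).

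\bibitem[Min]{Min} Y. Minsky, \emph{Extremal length estimates and product regions in Teichm\"uller space}, Duke Math. J. 83 (1996).

\bibitem[PQ]{PQ} G. Pallier and Y. Qing, \emph{Sublinear biLipschitz equivalence and sublinearly Morse boundaries}, arXiv:2211.01023.

\bibitem[Pen]{Pen} R. Penner, \emph{A construction of pseudo-Anosov homeomorphisms}, Trans. Amer. Math. Soc. 310 (1988).

\bibitem[QRT]{QRT} Y. Qing, K. Rafi and G. Tiozzo, \emph{Sublinearly Morse boundary II: proper geodesic spaces}, Geom. Topol. 28 (2024).

\bibitem[Raf]{Raf} K. Rafi, \emph{A combinatorial model for the Teichm\"uller metric}, Geom. Funct. Anal. 17 (2007).

\bibitem[ST]{ST} A. Sisto and S. Taylor, \emph{Largest projections for random walks and shortest curves in random mapping tori}, Math. Res. Lett. 26 (2019).

\bibitem[Smi]{Smi} M. E. Smith, \emph{On the unique ergodicity of quadratic differentials and the orientation double cover}, arXiv:1704.06303.

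\bibitem[Tio]{Tio} G. Tiozzo, \emph{Sublinear deviation between geodesics and sample paths}, Duke Math. J. 164 (2015).

\bibitem[Tre]{Tre} R. Trevi\~no, \emph{On the ergodicity of flat surfaces of finite area}, Geom. Funct. Anal. 24 (2014).

\end{thebibliography}

\end{document}
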